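\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\fg}{\mathfrak{g}} \newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mcU}{\mathcal{U}} \newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcS}{\mathcal{S}} \newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcN}{\mathcal{N}} \newcommand{\mcL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch} \DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Invariant differential operators and cuspidal sheaves]{Invariant Differential Operators, FCR algebras and Cuspidal Character Sheaves}
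\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group with Lie algebra $\fg$. We classify the finite dimensional modules over the ring $\mcD(\fg)^G$ of invariant differential operators. All of them are completely reducible, the simple ones are the multiplicity spaces of Lusztig's cuspidal $\mcD$-modules, and we compute their dimensions. Thus $\mcD(\fg)^G$ either is an FCR algebra or has no nonzero finite dimensional module. It is FCR for $\f{sl}_n$ and the exceptional algebras, for $\f{sp}_{2n}$ exactly when $n$ is triangular, and for $\f{so}_n$ exactly when $n$ is triangular or a square. The proof rests on a trace identity. As applications we treat the conjugation action of $G$, and decide for every Vinberg $\theta$-representation whether the invariant differential operators have enough finite dimensional modules.
\end{abstract}
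\maketitle

\section{Introduction}

\subsection{}
We work over $\bbC$. An algebra has \emph{enough finite dimensional modules} if no nonzero element annihilates all of them. It is \emph{FCR}, in the terminology of Kraft and Small \cite{KS}, if these modules are moreover completely reducible. The model example is the enveloping algebra of a semisimple Lie algebra. Its FCR prime factors were determined by Musson and Willenbring \cite{MW}, who applied their result to rings of invariant differential operators.

Let $K$ be a reductive group, $V$ a $K$-module and $\mcD(V)$ the Weyl algebra of differential operators on $V$. Two basic questions about $\mcD(V)^K$, raised by Schwarz \cite{Sch}, are the following.
\begin{enumerate}
\item[(1)] Does $\mcD(V)^K$ have finite dimensional modules, and what are they?
\item[(2)] Are they completely reducible?
\end{enumerate}
The case of a torus is treated in \cite{MVdB} and \cite{MR}. For the dual pairs of Howe, $\mcD(V)^K$ is a factor of an enveloping algebra and \cite{MW} applies. For general $K$, Musson and Rueda showed that there are enough finite dimensional modules whenever zero is not a weight of $V$ (\cite{MR}, Theorem D).

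\subsection{}
These results do not cover the adjoint representation in general. Here zero is a weight, and the best known factor of $\mcD(\fg)^G$, the image of Harish-Chandra's radial component map, is a simple ring (see \cite{LS}). For $\fg=\f{sl}_2$ one has $\mcD(\fg)^G\cong\mcU(\f{sl}_2)$. For $\fg=\f{sl}_3$, Schwarz \cite{Sch} found generators of $\mcD(\fg)^G$, classified its finite dimensional modules and proved that it is FCR. To our knowledge the questions have remained open for all other simple Lie algebras.

We answer both questions for every semisimple $\fg$. The answer is governed by the cuspidal objects in Lusztig's generalized Springer correspondence \cite{Lu84}, and it shows that $\f{sl}_2$ and $\f{sl}_3$ are not typical. For instance, there are no nonzero finite dimensional modules for $\f{sp}_4$, $\f{so}_7$ or $\f{so}_8$, while the rings attached to $\f{sp}_6$, $\f{so}_9$ and $\f{so}_{10}$ are FCR.

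\subsection{}\label{notation}
Let $G$ be a simply connected semisimple group with Lie algebra $\fg$, maximal torus $T$, positive roots $R^+$ and Weyl group $W$. Let $P^+$ be the set of dominant integral weights. For $\la\in P^+$, write $L(\la)$ for the simple $G$-module with highest weight $\la$, and $\chi_\la$ for its character.

Let $(e,h,f)$ be an $\f{sl}_2$-triple in $\fg$ and $C$ its centralizer in $G$. A simple module $\eta$ over the component group of $C$ defines a $G$-equivariant local system on the orbit $G\cdot e$. For $c=(e,\eta)$, taken up to conjugacy, let $M_c$ be the corresponding simple $\mcD(\fg)$-module, supported on the closure of $G\cdot e$. The pair $c$ is \emph{cuspidal} if the Fourier transform of $M_c$ is also supported on the nilpotent cone. Lusztig's list of cuspidal pairs is recalled in Section \ref{sec_cuspidal}.

Suppose that $c$ is cuspidal. Then $C$ is finite and the eigenvalues of ${\rm ad}\,h$ are even. For $a\in C$, the centralizer $\fg^a$ is a module over our copy of $\f{sl}_2$. If its simple summands have dimensions $2m_1+1,\dots,2m_s+1$, we put
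\[
\delta(a)=\prod_{i=1}^s\frac{m_i}{m_i+1}.
\]

\subsection{}
For $c$ cuspidal and $\la\in P^+$, consider the $\mcD(\fg)^G$-module $E(c,\la)=\Hom_G(L(\la),M_c)$.

\begin{mainthm} Let $\fg$ be semisimple.
\begin{enumerate}
\item Every finite dimensional $\mcD(\fg)^G$-module is completely reducible.
\item The nonzero modules $E(c,\la)$ form a complete irredundant list of the finite dimensional simple $\mcD(\fg)^G$-modules, and
\begin{equation}\label{eq_dim}
\dim E(c,\la)=\frac1{|C|}\sum_{a\in C}\tr(a,\eta)\,\chi_\la(a^{-1})\,\delta(a).
\end{equation}
\item The following are equivalent:
\begin{enumerate}
\item $\mcD(\fg)^G$ has a nonzero finite dimensional module,
\item $\mcD(\fg)^G$ is FCR,
\item $\fg$ has a cuspidal pair,
\item each simple ideal of $\fg$ is exceptional, or $\f{sl}_n$, or $\f{sp}_{2n}$ with $n$ a triangular number, or $\f{so}_n$ with $n$ a square or a triangular number.
\end{enumerate}
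\end{enumerate}
\end{mainthm}

For $SL_n$, the multiplicity spaces of the cuspidal modules were computed by Calaque, Enriquez and Etingof (\cite{CEE}, Section 9) in connection with rational Cherednik algebras. The essential new point is that no other modules exist. A finite dimensional $\mcD(\fg)^G$-module generates a $\mcD(\fg)$-module which is only weakly equivariant, so that the theory of character sheaves does not apply to it directly. We show by a trace computation that it must be holonomic.

That computation occupies Section \ref{sec_trace}. Section \ref{sec_cuspidal} deals with cuspidal pairs, and the Main Theorem is deduced in Section \ref{sec_proof}. In Section \ref{sec_group} we obtain the corresponding result for $\mcD(G)^G$. In Sections \ref{sec_other} and \ref{sec_symmetric} we settle the existence of finite dimensional modules for all representations containing the adjoint one, and for all $\theta$-representations. For arbitrary $V$ we obtain only a partial converse to the theorem of Musson and Rueda (Proposition \ref{prop_bound}).

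\section{A trace identity}\label{sec_trace}

Let $K$ be a reductive group acting on a smooth irreducible affine variety $X$. Put $A=\mcD(X)$, and let $\tau:\fk\to A$ be the differential of the action on $\mcO(X)$. An \emph{$(A,K)$-module} is an $A$-module $M$ with a rational action $\rho$ of $K$ for which $A\otimes M\to M$ is a $K$-map. We call $M$ \emph{equivariant} if $d\rho=\tau$.

The \emph{multiplicity spaces} $\Hom_K(L,M)$, for $L$ a simple $K$-module, are $A^K$-modules, and $M$ is a direct sum of copies of them. We call $M$ \emph{admissible} if they are all finite dimensional. This property is preserved by tensoring with a finite dimensional $K$-module. The first three lemmas are elementary, and we claim no novelty for them.

\begin{lem}\label{lem_basic} \
\begin{enumerate}
\item If $E$ is a finite dimensional $A^K$-module, then $M=A\otimes_{A^K}E$ is a finitely generated admissible $(A,K)$-module, and $M^K=E$.
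\item If $M$ is a simple $(A,K)$-module, then $M^K$ is zero or a simple $A^K$-module.
\item $A^K$ has a nonzero finite dimensional module if and only if there is a nonzero admissible $(A,K)$-module. In that case $A^K$ has enough finite dimensional modules.
\end{enumerate}
\end{lem}
\begin{proof}
By Hilbert's finiteness theorem applied to $\gr A=\mcO(T^*X)$, each isotypic component of $A$ is a finitely generated right $A^K$-module. This gives (1). For (2), if $0\ne m\in M^K$ then $M^K=(Am)^K=A^Km$. Since $A$ is a simple ring, a nonzero admissible module is faithful. It is a direct sum of finite dimensional $A^K$-modules, so (3) follows.
\end{proof}

For any $(A,K)$-module $M$, the map $\alpha=d\rho-\tau$ is a Lie algebra homomorphism $\fk\to\End_A(M)$.

\begin{lem}\label{lem_twist}
Let $K$ be semisimple and simply connected. Suppose that $\alpha(\mcU(\fk))$ is finite dimensional, as is the case if $M$ is holonomic. Then $M$ is a finite direct sum of modules $M_\la\otimes L(\la)^*$ with $M_\la$ equivariant. If $M$ is admissible or finitely generated, so is each $M_\la$.
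\end{lem}
\begin{proof}
A holonomic module has a finite dimensional endomorphism ring. Under the hypothesis, we decompose $M$ into isotypic components for $\alpha$ and obtain $M=\bigoplus M_\la\otimes L(\la)^*$, with $A$ acting on the first factors. Every element of $M$ lies in a finite dimensional subspace stable under $\rho$ and $\alpha$, and hence under $\tau$. So $\tau$ integrates to an action of $K$ on $M_\la$, and $\rho$ is the tensor product action. The last assertion holds because $M_\la$ is a summand of $M\otimes L(\la)$.
\end{proof}

Now let $X=V$ be a $K$-module. We write $\Ch(M)\subseteq V\oplus V^*$ for the characteristic variety of a finitely generated $A$-module with respect to the order filtration.

\begin{lem}\label{lem_null} \
\begin{enumerate}
\item Homogeneous elements of positive degree in $\mcO(V)^K$, or in the ring $\mcS(V)^K$ of invariant operators with constant coefficients, act locally nilpotently on any admissible module.
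\item A finitely generated $(A,K)$-module $M$ is admissible if and only if $\Ch(M)$ lies in the nullcone of $V\oplus V^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Euler operator belongs to $A^K$, and these elements shift its generalized eigenvalues on a finite dimensional module by a nonzero constant.

(2) Choose a $K$-stable good filtration. The multiplicity spaces of $\gr M$ are finitely generated over $\mcO(V\oplus V^*)^K$, and they have the same dimensions as those of $M$. So they are finite dimensional if $\Ch(M)$ is in the nullcone. Conversely, suppose that they are finite dimensional. A bihomogeneous invariant of positive order raises the grading, so acts nilpotently on each of them. The same is true of the nonconstant bihomogeneous invariants of order zero, by (1).
\end{proof}

Let $M$ be an admissible $(\mcD(V),K)$-module, and let $K_0$ be a maximal compact subgroup of $K$. We regard $\Phi\in A\otimes\mcO(K)$ as an $A$-valued function of $k\in K$, and form the operator
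\[
\Phi^\natural=\int_{K_0}\Phi(k)\rho(k)\,dk\in\End_\bbC(M),
\]
where $dk$ is Haar measure of mass one. By Schur orthogonality $\Phi^\natural$ kills all but finitely many isotypic components of $M$, so it has finite rank. Define $\Theta(\Phi)=\tr\Phi^\natural$. If $\chi$ is the character of a simple $K$-module $L$ and $\chi^*(k)=\chi(k^{-1})$, then
\begin{equation}\label{eq_mult}
\Theta(\chi^*)=\dim\Hom_K(L,M).
\end{equation}

The next result is a version with parameters of a familiar fact: a Weyl algebra has no trace twisted by a symplectic transformation of finite order with a nonzero fixed vector (see \cite{AFLS}).

\begin{prop}\label{prop_trace}
Let $u:K\to V$ and $\ell:K\to V^*$ be morphisms, and suppose that $k\cdot u(k)=u(k)$ for all $k\in K$. Then $\Theta$ vanishes on the ideal of $\mcO(K)$ generated by $\langle\ell,u\rangle$.
\end{prop}
\begin{proof}
For $v\in V$, let $\partial_v\in A$ be the directional derivative. We have $\rho(k)\partial_v=\partial_{kv}\rho(k)$, and $\tr(\partial_v\Phi^\natural)=\tr(\Phi^\natural\partial_v)$ because $\Phi^\natural$ has finite rank. Hence
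\[
\Theta(\partial_v\Phi)=\Theta(\Phi\,\partial_{kv}).
\]
Write $u=\sum\varphi_iv_i$ with $\varphi_i\in\mcO(K)$ and $v_i\in V$. Apply this equation to $v_i$ and $\varphi_i\Phi$, and sum over $i$. We obtain
\[
\Theta(\partial_{u(k)}\Phi)=\Theta(\Phi\,\partial_{k\cdot u(k)})=\Theta(\Phi\,\partial_{u(k)}).
\]
Now take $\Phi=\varphi\ell$ with $\varphi\in\mcO(K)$. Then $[\partial_{u(k)},\Phi]=\varphi\langle\ell,u\rangle$.
\end{proof}

We apply this with $K=G$ and $V=\fg$. Let $\kappa$ be the Killing form. For $\varphi\in\mcO(G)^G$, define $\nabla\varphi:G\to\fg$ by
\[
\kappa(\nabla\varphi(k),x)=\frac{d}{dt}\Big|_{t=0}\varphi(k\exp tx).
\]
This map is $G$-equivariant. Therefore $\nabla\varphi(k)$ is fixed by $k$, and lies in $\f t={\rm Lie}\,T$ when $k\in T$. Let $J$ be the ideal of $\mcO(G)^G=\mcO(T)^W$ generated by all the functions $\kappa(\nabla\varphi,\nabla\psi)$. Let $\Sigma$ be the set of $t\in T$ whose stabilizer $W_t$ fixes no nonzero vector of $\f t$. For such $t$ the group $T^{W_t}$ is finite. So $\Sigma$ is a finite set of elements of finite order.

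\begin{lem}\label{lem_ideal}
Every element of $\mcO(T)^W$ vanishing on $\Sigma$ belongs to $J$.
\end{lem}
\begin{proof}
It suffices to check this in the completed local ring $\widehat R$ of $T/W$ at the image of each $t\in T$. The coordinates $x\mapsto t\exp x$ identify $\widehat R$ with $\bbC[[\f t]]^{W_t}$, and $\nabla$ with the usual gradient on $\f t$. The ideal $J\widehat R$ is closed, so by continuity it contains $\kappa(\nabla\varphi,\nabla\psi)$ for all $\varphi,\psi\in\widehat R$.

Take $\varphi(x)=\frac12\kappa(x,x)$, and let $\psi$ be homogeneous of degree $d$. Then $\kappa(\nabla\varphi,\nabla\psi)=d\psi$. Thus $J\widehat R$ always contains the maximal ideal. If $t\notin\Sigma$, there is a $W_t$-fixed vector $y$ with $\kappa(y,y)\neq0$. Taking $\varphi=\psi=\kappa(y,\cdot\,)$, we get $J\widehat R=\widehat R$.
\end{proof}

\begin{thm}\label{thm_holonomic}
Every finitely generated admissible $(\mcD(\fg),G)$-module $M$ is holonomic.
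\end{thm}
\begin{proof}
By Proposition \ref{prop_trace}, $\Theta$ vanishes on $J$. By Lemma \ref{lem_ideal}, the restriction of $\Theta$ to $\mcO(G)^G$ is then a linear combination of evaluations at the points of $\Sigma$. These points have finite order, so $|\chi_\la^*(t)|\le\dim L(\la)$ for $t\in\Sigma$. By (\ref{eq_mult}) there is a constant $b$ such that
\[
\dim\Hom_G(L(\la),M)\le b\dim L(\la)\qquad\mbox{for all }\la\in P^+.
\]
Let $F_0$ be a finite dimensional $G$-stable generating subspace of $M$. Let $F_n$ be the span of its images under the operators of Bernstein degree at most $n$. As a $G$-module, $F_n$ is a quotient of $\bigoplus_{j\le n}\mcS^j(\fg\oplus\fg^*)\otimes F_0$. So its highest weights lie in a ball of radius $O(n)$. Summing over the dominant weights in this ball and using Weyl's dimension formula, we find
\[
\dim F_n\le b\sum_\la(\dim L(\la))^2=O\big(n^{\dim T+2|R^+|}\big)=O\big(n^{\dim\fg}\big).\qedhere
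\]
\end{proof}

\section{Cuspidal pairs}\label{sec_cuspidal}

Let $\mcN\subset\fg$ be the nilpotent cone. It has finitely many orbits. Hence the finitely generated equivariant $\mcD(\fg)$-modules supported on $\mcN$ are regular holonomic, and the simple ones are the modules $M_c$ (see \cite{HTT}, Section 11.6).

Our definition of a cuspidal pair is equivalent to the original one of \cite{Lu84}. This is due to Lusztig \cite{Lu87}; see \cite{Mi} and \cite{Gu} for the setting of $\mcD$-modules. We need the following facts.

\begin{thm}[Lusztig \cite{Lu84}, \cite{Lu86}; see also \cite{Mi}]\label{thm_Lusztig} \
\begin{enumerate}
\item If $c=(e,\eta)$ is cuspidal, then $e$ is distinguished, and hence even. Moreover $c$ is clean: if $\mcL$ is the connection defined by $\eta$ and $j:G\cdot e\to\fg$ is the inclusion, then the derived direct images satisfy $j_!\mcL=M_c=j_+\mcL$.
\item Each character of the center of $G$ is the central character of $\eta$ for at most one cuspidal pair.
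\item $\fg$ has a cuspidal pair if and only if it satisfies condition (3)(d) of the Main Theorem.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop_equivariant}
The finitely generated admissible equivariant $\mcD(\fg)$-modules are exactly the finite direct sums of the modules $M_c$ with $c$ cuspidal.
\end{prop}
\begin{proof}
Identify $\fg^*$ with $\fg$. Let $c$ be cuspidal and $(x,y)\in\Ch(M_c)$. Then $[x,y]=0$ by equivariance, and $x$ is nilpotent. Since the Fourier transform is supported on $\mcN$, the augmentation ideal of $\mcS(\fg)^G$ acts locally nilpotently, so $y$ is nilpotent too. Commuting nilpotent elements lie in the nilradical of a common Borel subalgebra. Thus $(x,y)$ is in the nullcone, and $M_c$ is admissible by Lemma \ref{lem_null}(2).

Conversely, let $M$ be finitely generated, admissible and equivariant. By Lemma \ref{lem_null}(1), both $M$ and its Fourier transform are supported on $\mcN$. So $M$ has finite length and its composition factors are cuspidal. It remains to split an equivariant extension of $M_{c'}$ by $M_c$. If the two orbits differ, then ${\rm Ext}^1(j'_!\mcL',j_+\mcL)=0$ by adjunction and base change. If they coincide, then by cleanness the extension is the direct image of an equivariant connection on the orbit. Such a connection is semisimple, since it comes from a representation of a finite group.
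\end{proof}

\begin{prop}\label{prop_dim}
Formula (\ref{eq_dim}) holds.
\end{prop}
\begin{proof}
Let $O=G\cdot e$. Write $G_e=C\ltimes U$, where $U$ is unipotent with Lie algebra $\fg^e$. Let $t\in\bbC^*$ act on $\fg$ as the scalar $t^{-2}$, and let $t\mapsto t^h$ be the cocharacter of $G$ defined by $h$. The stabilizer of $e$ in $G\times\bbC^*$ is generated by $G_e$ and the elements $\gamma_t=(t^h,t)$, which commute with $C$. Letting $\gamma_t$ act trivially on $\eta$, we obtain an action of $G\times\bbC^*$ on $\mcL=G\times_{G_e}\eta$ that preserves the connection. This grades $M_c$ and $E(c,\la)$.

Let $i$ be the closed embedding of $O$ in the open set $\fg\setminus(\overline O\setminus O)$. By cleanness, the sheaf $i_+\mcL$ has global sections $M_c$ and no higher cohomology. It has an exhaustive filtration whose factors are the homogeneous vector bundles on $O$ with fibers
\[
Y_k=\eta\otimes\det N\otimes\mcS^k(N),\qquad k\ge0,\qquad N=\fg/[\fg,e].
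\]
The $L(\la)$-multiplicity space in the cohomology of such a bundle is $H^*(\fg^e,L(\la)^*\otimes Y_k)^C$, with the grading given by $\gamma_t$. It is computed by the complex $(\bigwedge^*(\fg^e)^*\otimes L(\la)^*\otimes Y_k)^C$.

As $C$-modules, both $N$ and $(\fg^e)^*$ are isomorphic to $\fg^f$. A vector of $h$-weight $-2m$ in $\fg^f$ has $\gamma_t$-weight $-2m-2$ in $N$, and $\gamma_t$-weight $-2m$ in $(\fg^e)^*$. Here $m\ge1$ since $e$ is distinguished. In particular each weight occurs in the complex for only finitely many $k$. Taking Euler characteristics, we find that the graded dimension of $E(c,\la)$ is the expansion in powers of $t^{-1}$ of
\[
\frac1{|C|}\sum_{a\in C}\tr(a,\eta)\,\chi_\la(a^{-1}t^{-h})\,\det(a\gamma_t|N)\,
\frac{\det(1-at^h|\fg^f)}{\det(1-t^{-2}at^h|\fg^f)}.
\]
By Proposition \ref{prop_equivariant} this is a Laurent polynomial, and we let $t\to1$.

The element $a$ has determinant one on $\fg$ and on the symplectic space $[\fg,e]$, so $\det(a|N)=1$. An eigenvector in $\fg^f$ with $a$-eigenvalue $\zeta$ and $h$-weight $-2m$ contributes the factor $(1-\zeta t^{-2m})/(1-\zeta t^{-2m-2})$. This tends to $1$ if $\zeta\neq1$, and to $m/(m+1)$ if $\zeta=1$. The product of these limits is $\delta(a)$.
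\end{proof}

\section{Proof of the main result.}\label{sec_proof}

For $c$ cuspidal, $M_c$ is a simple $\mcD(\fg)$-module with only scalar endomorphisms. Hence $M_c\otimes L(\la)^*$ is a simple $(\mcD(\fg),G)$-module. Its space of invariants is $E(c,\la)$.

\begin{thm}\label{thm_admissible}
Every admissible $(\mcD(\fg),G)$-module $M$ is a finite direct sum of modules $M_c\otimes L(\la)^*$ with $c$ cuspidal. In particular $\End_{\mcD(\fg)}(M)$ is finite dimensional.
\end{thm}
\begin{proof}
If $M$ is finitely generated, combine Theorem \ref{thm_holonomic}, Lemma \ref{lem_twist} and Proposition \ref{prop_equivariant}. In general $M$ is the sum of its finitely generated $G$-stable submodules. So it is a direct sum of modules of the stated form, and we must bound the number of summands.

There are finitely many cuspidal pairs. Choose a finite linear combination $\varphi=\sum b_\nu\chi_\nu$ such that $\varphi(1)=1$, and $\varphi(a)=0$ for every $a\ne1$ in any of the corresponding groups $C$. Formula (\ref{eq_dim}) is additive in the $G$-module, so we may apply it to $L(\nu)\otimes L(\la)$. This gives
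\[
\sum_\nu b_\nu\dim\Hom_G\big(L(\nu),M_c\otimes L(\la)^*\big)=\frac{\dim\eta\,\dim L(\la)\,\delta(1)}{|C|}\neq0.
\]
Thus every summand of $M$ contains one of the finitely many $L(\nu)$ with $b_\nu\ne0$. By admissibility there are only finitely many summands.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $E$ be a finite dimensional $\mcD(\fg)^G$-module. By Lemma \ref{lem_basic}(1), $E=M^G$ for an admissible module $M$. So by Theorem \ref{thm_admissible}, $E$ is a direct sum of modules $E(c,\la)$. Each of these is zero or simple by Lemma \ref{lem_basic}(2), and its dimension is given by Proposition \ref{prop_dim}.

Suppose that $E(c,\la)\neq0$. The center of $\mcU(\fg)$ acts on it, through $\tau$, by the central character of $L(\la)$. So the module determines $\la$. The center of $G$ acts on $L(\la)$ and on $\eta$ by the same character, so $\la$ determines $c$ by Theorem \ref{thm_Lusztig}(2). This proves (1) and (2).

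In (3), conditions (a) and (b) are equivalent by (1) and Lemma \ref{lem_basic}(3). Part (2) shows that (a) implies (c). Conversely, (c) implies (a) because $M_c$ is a nonzero admissible module. Finally, (c) and (d) are equivalent by Theorem \ref{thm_Lusztig}(3).
\end{proof}

\begin{rem}
For $G=SL_n$, the element $e$ is regular, $C$ is the center, $\eta$ is any faithful character, and $\delta(a)=1/n$. So there is one simple module for each $\la$ whose central character has order $n$, and its dimension is $\frac1n\dim L(\la)$.

For $G$ of type $G_2$, the element $e$ is subregular, $C=S_3$, and $\eta$ is the sign character. Let $a_2,a_3\in C$ have orders $2$ and $3$. Their centralizers have types $A_1\times A_1$ and $A_2$. The values of $\delta$ at $1,a_2,a_3$ are $\frac1{12},\frac14,\frac13$, so
\[
\dim E(c,\la)=\tfrac1{72}\big(\chi_\la(1)-9\chi_\la(a_2)+8\chi_\la(a_3)\big).
\]
This is $0$ for the representations of dimensions $1$ and $7$, and is $1$ for the adjoint representation.
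\end{rem}

\section{The conjugation action}\label{sec_group}

Let $G$ act on itself by conjugation. Take a semisimple element $s\in G$ whose centralizer $H$ is semisimple, and a cuspidal pair $(e,\eta)$ of $\fh={\rm Lie}\,H$ whose local system is $H$-equivariant. These data define an equivariant local system on the conjugacy class of $s\exp e$, and hence a simple equivariant $\mcD(G)$-module. The modules obtained in this way are the \emph{cuspidal character sheaves} of $G$ (\cite{Lu84}, Section 2, and \cite{Lu86}).

\begin{thm}\label{thm_group}
Every finite dimensional $\mcD(G)^G$-module is completely reducible. The simple ones are the nonzero spaces $\Hom_G(L(\la),M)$, where $M$ is a cuspidal character sheaf. Thus $\mcD(G)^G$ is FCR if $G$ has a cuspidal character sheaf, and otherwise it has no nonzero finite dimensional module.
\end{thm}
\begin{proof}
We pass to a slice, as in \cite{MR}. Let $M$ be a finitely generated admissible $(\mcD(G),G)$-module. The algebra $\mcO(G)^G$ acts locally finitely on $M$, and its generalized eigenspaces are $(\mcD(G),G)$-submodules. So we may assume that $M$ is supported on a single fiber of $G\to G/\!\!/G$. Let $s$ be a semisimple element of this fiber. Its centralizer $H$ is connected, since $G$ is simply connected. Let $\mcN_H$ be the nilpotent cone of $\fh$.

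By Luna's slice theorem \cite{Lun}, the map $[g,x]\mapsto gs\exp(x)g^{-1}$ identifies the formal neighborhood of $G\times_H\mcN_H$ in $G\times_H\fh$ with that of the fiber in $G$. A $\mcD$-module supported on a closed subvariety depends only on the formal neighborhood. So we may regard $M$ as a $\mcD$-module on $G\times_H\fh$.

Pull $M$ back to $G\times\fh$, and let $N$ be the space of $G$-invariant sections. Then $N$ is a module over $\mcD(G\times\fh)^G=\mcU(\fg)\otimes\mcD(\fh)$, with a compatible action of $H$, and $M=(\mcO(G)\otimes N)^H$. The operator $\alpha(x)$ of Section \ref{sec_trace} acts at the point $g$ as $\pm\Ad(g^{-1})x$ acts on $N$. By Frobenius reciprocity,
\[
\Hom_G(L(\la),M)=\Hom_H(L(\la),N).
\]
Every simple $H$-module occurs in some $L(\la)$. Hence $M$ is admissible for $G$ if and only if $N$ is admissible for $H$.

If $H$ is not semisimple, then $\mcD(\fh)^H$ contains a Weyl algebra, so $N=0$. If $H$ is semisimple, we apply Theorem \ref{thm_admissible} to its simply connected cover, and conclude that $\End_{\mcD(\fh)}(N)$ is finite dimensional. So $N$ is killed by an ideal of finite codimension in $\mcU(\fg)$. This ideal is $G$-stable, so it is in the kernel of $\alpha$. By Lemma \ref{lem_twist}, $M=\bigoplus M_\la\otimes L(\la)^*$ with $M_\la$ admissible and equivariant.

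Equivariant modules on $G\times_H\fh$ correspond to $H$-equivariant modules on $\fh$. Proposition \ref{prop_equivariant} now shows that each $M_\la$ is a direct sum of cuspidal character sheaves, and also that every cuspidal character sheaf is admissible. The theorem follows from Lemma \ref{lem_basic}.
\end{proof}

\begin{rem}
For $G=Sp_{2n}$, the groups $H$ are the products $Sp_{2a}\times Sp_{2b}$ with $a+b=n$. So $\mcD(G)^G$ is FCR exactly when $n$ is a sum of two triangular numbers (allowing $0$), that is, when $4n+1$ is a sum of two squares.
\end{rem}

\section{Other representations}\label{sec_other}

In this section $K$ is a connected reductive group with maximal torus $T$ and positive roots $R^+$, and $V$ is a $K$-module. The case $H=S=T$ of the next lemma is the result of Musson and Rueda quoted in the introduction.

\begin{lem}\label{lem_induce}
Let $H$ be a reductive subgroup of $K$, and let $S$ be a central torus of $H$. If $\mcD(V^S)^H$ has a nonzero finite dimensional module, then $\mcD(V)^K$ has enough finite dimensional modules.
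\end{lem}
\begin{proof}
By Lemma \ref{lem_basic}(1), there is a nonzero admissible $(\mcD(V^S),H)$-module $M$ on which $S$ acts trivially. A general cocharacter of $S$ gives a decomposition of $H$-modules $V=V^S\oplus V_+\oplus V_-$, according to the sign of the weight. The Fock space $F=\mcS(V_+^*\oplus V_-)$ is a $(\mcD(V_+\oplus V_-),H)$-module whose $S$-weight spaces are finite dimensional. Hence $M\otimes F$ is an admissible $(\mcD(V),H)$-module. So $\mcD(V)^H$ has enough finite dimensional modules, and therefore so does its subalgebra $\mcD(V)^K$.
\end{proof}

\begin{prop}\label{prop_bound}
If $\dim V^T>|R^+|$, then $\mcD(V)^K$ has no nonzero finite dimensional module.
\end{prop}
\begin{proof}
By the Hilbert--Mumford criterion, the nullcone of $V\oplus V^*$ is a finite union of sets $K\cdot Y$, where $Y$ is a subspace of dimension $\dim V-\dim V^T$ which is stable under a Borel subgroup. So the nullcone has dimension less than $\dim V$. By Lemma \ref{lem_null}(2) and Bernstein's inequality, every admissible module is zero.
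\end{proof}

\begin{cor}
Let $S$ be the connected center of $K$, let $\fg=[\fk,\fk]$, and let $V=\fg\oplus V'$. Then $\mcD(V)^K$ has a nonzero finite dimensional module if and only if $\fg$ has a cuspidal pair and $(V')^S=0$.
\end{cor}
\begin{proof}
The conditions are sufficient by the Main Theorem and Lemma \ref{lem_induce}. Conversely, let $M$ be a nonzero $S$-weight space of an admissible module. Then $M$ is an admissible $(\mcD(\fg),G)$-module, where $G$ is the simply connected group of $\fg$. By Theorem \ref{thm_admissible}, $\fg$ has a cuspidal pair and $\End_{\mcD(\fg)}(M)$ is finite dimensional. The Weyl algebra $\mcD((V')^S)$ maps to this ring, so $(V')^S=0$.
\end{proof}

We turn to the $\theta$-representations of Vinberg \cite{Vi}. Let $\theta$ be an automorphism of order $m$ of a semisimple Lie algebra $\fg$. Let $V\subseteq\fg$ be its eigenspace for $e^{2\pi i/m}$, and let $K$ be the connected subgroup of ${\rm Aut}\,\fg$ with Lie algebra $\fg^\theta$. For $m=2$ these are the isotropy representations of symmetric spaces.

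Any such pair $(K,V)$ is a direct product of pairs in which $\fg$ is simple, and $\mcD(V)^K$ is the corresponding tensor product. The factors with $m=1$ are adjoint representations. So the Main Theorem and the next result settle the existence question for all $\theta$-representations.

\begin{thm}\label{thm_theta}
Let $\fg$ be simple and $m\ge2$. If $\theta$ is an outer involution of $\f{sl}_n$ with $n$ odd, then $\mcD(V)^K$ has no nonzero finite dimensional module. In all other cases it has enough finite dimensional modules.
\end{thm}
\begin{proof}
The first assertion is proved in Section \ref{sec_symmetric}. For the second, we use the following standard facts (\cite{Ka}, Chapter 8). The centralizer of $T$ in $\fg$ is a Cartan subalgebra $\fh$. It lies in a $\theta$-stable Borel subalgebra, and $\theta$ acts on $\fh$ by a diagram automorphism $\sigma$ whose order divides $m$.

We have $V^T=V\cap\fh$, and this is zero unless $\sigma$ has order $m$. If it is zero, we apply Lemma \ref{lem_induce} with $H=S=T$.

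Suppose that $\sigma$ has order $m$. Let $\f l$ be the standard Levi subalgebra whose simple roots are those moved by $\sigma$. Its center is fixed by $\theta$, so it is the Lie algebra of a subtorus $S$ of $T$. Since we have excluded type $A_{2k}$, the possibilities are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\fg$ & $A_{2k-1}$ & $D_k$ & $E_6$ & $D_4$\\ \hline
$m$ & $2$ & $2$ & $2$ & $3$\\ \hline
$[\f l,\f l]$ & $A_{k-1}\times A_{k-1}$ & $A_1\times A_1$ & $A_2\times A_2$ & $A_1\times A_1\times A_1$\\ \hline
\end{tabular}
\end{center}
In each case $\theta$ cyclically permutes $m$ copies of a simple Lie algebra $\f s$ of type $A$. Let $H$ be the connected subgroup of $K$ with Lie algebra $\f l^\theta\cong{\rm Lie}\,S\oplus\f s$. Then $V^S=V\cap\f l$ is the adjoint representation of $\f s$. The result follows from the Main Theorem and Lemma \ref{lem_induce}.
\end{proof}

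\section{Symmetric matrices of odd order}\label{sec_symmetric}

It remains to treat $\fk=\f{so}_n$ acting on the space $V$ of traceless symmetric matrices, where $n\ge3$ is odd. We may take $K=Spin_n$. We identify $V^*$ with $V$, and $\fk^*$ with $\fk$, by the trace form. The conormal space to an orbit $K\cdot x$ at $x$ is then $V^x=\{y\in V\mid[x,y]=0\}$.

There are finitely many nilpotent orbits in $V$, and a nilpotent $x\in V$ is an orthogonal direct sum of Jordan blocks. If there are at least two blocks, then a traceless combination of the projections onto them gives a nonzero semisimple element of $V^x$. The elements with a single block form the regular orbit $O$. It is dense in the nilpotent cone of $V$, and its stabilizers are finite.

\begin{lem}\label{lem_conormal}
If $M$ is a nonzero finitely generated admissible $(\mcD(V),K)$-module, then $\Ch(M)$ is the closure of the conormal bundle of $O$.
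\end{lem}
\begin{proof}
Let $Z$ be an irreducible component of $\Ch(M)$. It lies in the nullcone by Lemma \ref{lem_null}, and it is coisotropic by Gabber's theorem \cite{Ga}. Its projection to $V$ has a dense nilpotent orbit $K\cdot x$. Let $Z_x$ be the fiber of $Z$ over $x$, which is a closed cone in $V$.

The Hamiltonian flows of the functions on $V$ that vanish on $K\cdot x$ preserve $Z$. Hence $Z_x$ is stable under translation by $V^x$. In particular $V^x\subseteq Z_x$, so $V^x$ consists of nilpotent elements. Therefore $x\in O$.

Let $\f n$ be the nilradical of the unique Borel subalgebra of $\f{sl}_n$ containing $x$. If $y\in Z_x$, then $(x,y)$ is in the nullcone, so $x$ and $y$ lie in the nilradical of a common Borel subalgebra of $\f{sl}_n$. Thus $y\in\f n$, and
\[
Y:=[x,Z_x]\subseteq\fk\cap[\f n,\f n].
\]
The flag defined by $x$ is self-dual, so it defines a Borel subalgebra $\f b$ of $\fk$. In a basis adapted to the flag, the simple root vectors of $\fk$ occupy the first superdiagonal, since $n$ is odd. Hence $\fk\cap[\f n,\f n]$ is spanned by the root vectors for the positive roots which are not simple. So $Y$ is orthogonal to $\f b$ and to the root vectors $e_{-\beta}$ with $\beta$ simple. These elements generate $\fk$.

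The part of $Z$ lying over $O$ is the preimage of a coisotropic subvariety of $T^*O$. The lift of this subvariety to the finite cover $T^*K=K\times\fk^*$ is $K\times Y$. So the ideal of $Y$ in $\mcS(\fk)$ is closed under the Poisson bracket. It contains generators of the Lie algebra $\fk$, and hence it contains $\fk$. Thus $Y=0$, that is, $Z_x=V^x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_theta}]
Suppose that a nonzero admissible module exists. By Lemmas \ref{lem_conormal} and \ref{lem_twist}, there is a simple admissible equivariant module $M$. Its support is the nilpotent cone, which has finitely many orbits, so $M$ is regular holonomic.

Let $x_1\in V$ have Jordan type $(n-1,1)$. By \cite{SS}, a transverse slice to $K\cdot x_1$ at $x_1$ meets the nilpotent cone in the plane curve $v^2=u^n$. Since $n$ is odd, this curve has a single branch, of multiplicity two. The restriction of $M$ to the slice corresponds to a perverse sheaf on the curve, of generic rank $r\ge1$. Let $h^{-1}$ and $h^0$ be the dimensions of its stalk cohomology groups at the singular point. The group of degree $-1$ embeds in the space of sections of the local system on the punctured branch, so $h^{-1}\le r$.

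By Kashiwara's index theorem \cite{Kas}, the conormal variety of $K\cdot x_1$ occurs in the characteristic cycle of $M$ with multiplicity
\[
2r-h^{-1}+h^0\ge r>0.
\]
This contradicts Lemma \ref{lem_conormal}.
\end{proof}

\end{document}
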